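\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=purple]{hyperref}

\newcommand\p{\partial}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\DP}{DP}
\DeclareMathOperator{\odd}{odd}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title[Generalized BGW tau-function as a Pfaffian]
{Generalized Br\'ezin--Gross--Witten tau-function as a Pfaffian and its Schur Q-function expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we give a short elementary proof of the Schur Q-function expansion
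which identifies the generalized Br\'ezin--Gross--Witten tau-function with a
hypergeometric solution of the BKP hierarchy. The Bessel determinant that defines the
model is rewritten as a Pfaffian, and the coefficients of the expansion are read off
from its entries. Virasoro constraints, cut-and-join operators, vertex operators and
free fermions are not used.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The generalized Br\'ezin--Gross--Witten (BGW) model is a one-parameter family of
matrix integrals, introduced by Mironov, Morozov and Semenoff \cite{MMS}. Alexandrov
\cite{ABKP} conjectured that its tau-function has an expansion in Schur Q-functions
with factorized coefficients, which places it among the {\em hypergeometric}
tau-functions of the BKP hierarchy defined by Orlov \cite{OBKP}.

We know three proofs of this conjecture. Alexandrov \cite{AHyp} conjugates the
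cut-and-join operator by a diagonal element of the BKP symmetry group and applies the
boson-fermion correspondence. Liu and Yang \cite{LY1} check that the conjectured
series satisfies the Virasoro constraints. Later they found a simpler argument
\cite{LY2}, in which the action of $W$-type operators on Q-functions is computed with
vertex operators and the cut-and-join operator is then iterated. All three proofs take
as input the Virasoro constraints or the cut-and-join representation. These were
derived in \cite{ABGW}, by means of Kac--Schwarz operators, from the expression of the
matrix integral as a determinant of Bessel functions.

In this paper we pass from that determinant to the expansion directly. The Bessel
recurrence brings the determinant to a form in which an identity of Sundquist
\cite{Sun} turns it into a Pfaffian. The Taylor coefficients of its entries are found
from the relation
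\[
r(k)-r(l)=(k-l)(k+l-1)
\]
for the weight $r(k)=(k-1/2)^2-N^2$. The result, Theorem~\ref{T}, then follows by
extracting one coefficient. Besides the definition of the model, the proof of the
expansion quotes only three textbook formulas for Q-functions.

The ingredients have predecessors. Sundquist's identity is known, and we include a
proof because it takes only a few lines. The existence of a Pfaffian formula can also
be inferred from Alexandrov's theorem that KdV tau-functions solve BKP \cite{AKdV},
which we do not use. The closest computation to ours is that of Wang and Yang
\cite{WY} for $N=0$, and of Wang, Yang and Zhang \cite{WYZ} for all $N$. Starting
from the Q-function expansion, they express the generating series of the BKP-affine
coordinates through two Bessel series. Up to normalization, their formula is
Lemma~\ref{LK} below. We verify it independently and argue in the opposite direction.

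\bigbreak

\noindent{\bf Notation.} The symbols ${\bf t}=\{t_1,t_3,t_5,\dots\}$ and
${\bf s}=\{s_1,s_3,s_5,\dots\}$ stand for sets of odd times. For
${\bf x}=(x_1,\dots,x_n)$ and a series $F$ in the times, $F([{\bf x}])$ is the value
of $F$ at $t_k=\frac1k\sum_i x_i^k$. We write $\DP$ for the set of partitions with
distinct parts, the empty one included, and $\ell(\lambda)$ and $|\lambda|$ for the
number and the sum of the parts of $\lambda$.

\subsection{Organization of the paper}
Section~\ref{S2} contains two general lemmas, one on Q-function expansions and one on
Pfaffians. In Section~\ref{S3} we recall the definition of the generalized BGW model,
write it as a Pfaffian, and prove the expansion.

\section{Schur Q-functions and Pfaffians}\label{S2}

Nothing in this section is specific to the BGW model.

\subsection{Schur Q-functions}
Let
\[
\Pi({\bf x})=\prod_{1\le i<j\le n}\frac{x_i-x_j}{x_i+x_j}.
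\]
A partition with $\ell(\lambda)\le n$ is padded with zeros to $n$ entries. By
$[{\bf x}^\lambda]$ we mean the coefficient of $x_1^{\lambda_1}\cdots x_n^{\lambda_n}$,
taken after every factor $1/(x_i+x_j)$ with $i<j$ has been expanded in powers of
$x_j/x_i$.

We need the generating function of the Q-functions, the Cauchy formula and the hook
formula, see \cite[Section III.8]{Mac}. For $\lambda\in\DP$ and any
$n\ge\ell(\lambda)$ they read
\begin{gather}
Q_\lambda({\bf s})=[{\bf x}^\lambda]\;\Pi({\bf x})
\exp\Big(2\sum_{k\ \odd}s_k\,(x_1^k+\dots+x_n^k)\Big),\label{gen}\\
\sum_{\mu\in\DP}2^{-\ell(\mu)}Q_\mu({\bf s})Q_\mu({\bf t})
=\exp\Big(2\sum_{k\ \odd}k\,s_kt_k\Big),\label{Cauchy}\\
Q_\lambda(\delta_{k,1})=\frac{2^{|\lambda|}}{\lambda_1!\cdots\lambda_{\ell(\lambda)}!}
\prod_{1\le i<j\le \ell(\lambda)}\frac{\lambda_i-\lambda_j}{\lambda_i+\lambda_j}.
\label{hook}
\end{gather}
The first two formulas give the standard rule for expanding an arbitrary series.

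\begin{lemma}\label{LQ}
For every $F\in{\mathbb C}[\![{\bf t}]\!]$
\[
F({\bf t})=\sum_{\lambda\in\DP}2^{-\ell(\lambda)}F_\lambda\,Q_\lambda({\bf t}),
\qquad
F_\lambda=[{\bf x}^\lambda]\;\Pi({\bf x})F([{\bf x}]),
\]
where for each $\lambda$ one may use any number $n\geq\ell(\lambda)$ of variables.
\end{lemma}

\begin{proof}
For $F=\exp(2\sum ks_kt_k)$ we have $F_\lambda=Q_\lambda({\bf s})$ by \eqref{gen}, so
the claim is \eqref{Cauchy}. Comparing the coefficients of the monomials in ${\bf s}$,
we obtain the claim for every monomial in ${\bf t}$. Both sides are linear in $F$ and
respect the grading $\deg t_k=k$.
\end{proof}

\subsection{From a determinant to a Pfaffian}

\begin{lemma}[Sundquist \cite{Sun}]\label{LS}
For even $n$ and indeterminates $z_i,f_i,g_i$, $1\le i\le n$,
\[
\frac{\det\big(f_i,\ g_i,\ z_i^2f_i,\ z_i^2g_i,\ \dots,\ z_i^{n-2}f_i,\ z_i^{n-2}g_i\big)_{i=1}^n}
{\prod_{i<j}(z_i+z_j)}
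=\Pf\left(\frac{f_ig_j-g_if_j}{z_i+z_j}\right)_{i,j=1}^n .
\]
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=2$ being trivial. As functions of $z_1$, both
sides vanish at infinity and have at most simple poles, located at $z_1=-z_j$. Both
sides are also alternating in the triples $(z_i,f_i,g_i)$. It is therefore enough to
compare the residues at $z_1=-z_2$.

On the right, the residue is $f_1g_2-g_1f_2$ times the Pfaffian for the indices
$3,\dots,n$. On the left, put $z_1=-z_2$ in the determinant and, for
$c=n,n-1,\dots,3$, subtract $z_2^2$ times column $c-2$ from column $c$. The first two
rows become $(f_i,g_i,0,\dots,0)$. So the determinant is equal to
\[
(f_1g_2-g_1f_2)\prod_{i\ge3}(z_i^2-z_2^2)
\]
times the determinant for the indices $3,\dots,n$. The product over $i\geq 3$ cancels
the factors $(z_1+z_i)(z_2+z_i)$ of the denominator, and the residues agree by the
induction hypothesis.
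\end{proof}

For $f_i=1$ and $g_i=z_i=1/x_i$ the determinant is that of Vandermonde, and we recover
Schur's identity
\begin{equation}\label{Schur}
\Pi({\bf x})=\Pf\left(\frac{x_i-x_j}{x_i+x_j}\right)_{i,j=1}^n .
\end{equation}

\section{Generalized Br\'ezin--Gross--Witten model}\label{S3}

\subsection{Bessel determinant}
Let $N\in{\mathbb C}$ and $\Lambda=\diag(z_1,\dots,z_n)$. Throughout this section
$z=1/x$ and $z_i=1/x_i$. The series $\tau_{BGW}([{\bf x}],N)$ is defined as the large
$\Lambda$ asymptotic expansion of the integral over normal $n\times n$ matrices
\[
\int[dX]\,\exp\Tr\left(\frac{\Lambda^2X+X^{-1}}{2\hbar}+(N-n)\log X\right),
\]
divided by its leading term \cite{MMS,ABGW}. We take the signs from \cite{ABGW} and,
as in \cite{AHyp}, replace the parameter $\hbar$ of that paper by $2\hbar$.

By the Harish-Chandra--Itzykson--Zuber formula, the integral is a constant multiple of
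$\det\big(z_i^{j-1-N}I_{j-1-N}(z_i/\hbar)\big)/\prod_{i<j}(z_j^2-z_i^2)$. The modified
Bessel function has the expansion
$I_\nu(z/\hbar)\sim(2\pi z/\hbar)^{-1/2}e^{z/\hbar}\varphi_\nu(x)$, where
\[
\varphi_\nu(x)=\sum_{k=0}^\infty
\frac{(\frac12+\nu)_k\,(\frac12-\nu)_k}{k!}\left(\frac{\hbar x}{2}\right)^k,
\qquad (a)_k=a(a+1)\cdots(a+k-1).
\]
Thus, explicitly, the definition is \cite[Section 3.1]{ABGW}
\begin{equation}\label{det}
\tau_{BGW}([{\bf x}],N)=
\frac{\det\big(\Phi_j(z_i)\big)_{i,j=1}^n}{\prod_{i<j}(z_j-z_i)},
\qquad
\Phi_j(z)=z^{j-1}\varphi_{j-1-N}(x).
\end{equation}
These symmetric power series in ${\bf x}$, taken for all $n$, determine one series
$\tau_{BGW}({\bf t},N)$ in the times. It is known to involve only the odd times, and
Remark~\ref{Rodd} recovers this fact as well.

The usual recurrences for the Bessel functions take the form
\begin{equation}\label{Bessel}
\varphi_{\nu\pm1}=\varphi_\nu-\hbar x\left(x\p_x+\tfrac12\pm\nu\right)\varphi_\nu .
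\end{equation}
To check this, put $a=\frac12\pm\nu$ and $b=1-a$. For $k\geq1$ the coefficients of
$(\hbar x/2)^k/k!$ on the two sides are $(a+1)_k(b-1)_k$ and
$(a)_k(b)_k-2k(a)_k(b)_{k-1}$. Both are equal to $-(a)_{k+1}(b)_{k-1}$.

\subsection{Pfaffian formula}
Let us put
\begin{equation}\label{ck}
r(k)=\left(k-\tfrac12\right)^2-N^2,\qquad
c_k=\left(\frac{\hbar}{2}\right)^k\frac{r(1)\cdots r(k)}{k!},\qquad
f(x)=\varphi_{-N}(x)=\sum_{k=0}^\infty c_kx^k,
\end{equation}
and
\[
K(x,y)=\frac{\big(x-y+\hbar xy\,(x\p_x-y\p_y)\big)f(x)f(y)}{x+y}.
\]

\begin{proposition}\label{P}
For even $n$
\begin{equation}\label{Pf}
\Pi({\bf x})\,\tau_{BGW}([{\bf x}],N)=\Pf\big(K(x_i,x_j)\big)_{i,j=1}^n .
\end{equation}
\end{proposition}

\begin{proof}
Let $g=f/x-\hbar x\p_xf$. The upper relation in \eqref{Bessel}, and the difference of
the two relations, give
\[
\Phi_1=f,\qquad \Phi_2=g-\hbar\left(\tfrac12-N\right)f,\qquad
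\Phi_{j+2}=z^2\Phi_j-2\hbar(j-N)\Phi_{j+1}.
\]
By induction, $\Phi_j$ is the $j$th term of the sequence
$f,\,g,\,z^2f,\,z^2g,\,z^4f,\dots$ plus a constant linear combination of the preceding
terms. Hence the determinant in \eqref{det} is that of Lemma~\ref{LS} with
$f_i=f(x_i)$ and $g_i=g(x_i)$. Since
$\Pi({\bf x})=\prod_{i<j}(z_j-z_i)/(z_i+z_j)$, the left-hand sides of \eqref{Pf} and
of Lemma~\ref{LS} coincide. Finally, $(f_ig_j-g_if_j)/(z_i+z_j)=K(x_i,x_j)$.
\end{proof}

\begin{lemma}[cf.\ \cite{WY,WYZ}]\label{LK}
\[
K(x,y)=\frac{x-y}{x+y}+\sum_{\substack{k,l\ge0\\ k+l>0}}\frac{k-l}{k+l}\,c_kc_l\,x^ky^l .
\]
\end{lemma}

\begin{proof}
Multiply both sides by $x+y$. The terms of degree at most one are $x-y$ on both sides.
For $k+l\ge2$, equality of the coefficients of $x^ky^l$ means that
\[
c_{k-1}c_l-c_kc_{l-1}+\hbar(k-l)c_{k-1}c_{l-1}
=\frac{k-l-1}{k+l-1}\,c_{k-1}c_l+\frac{k-l+1}{k+l-1}\,c_kc_{l-1},
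\]
where $c_{-1}=0$. Equivalently,
\[
\hbar(k-l)(k+l-1)\,c_{k-1}c_{l-1}=2k\,c_kc_{l-1}-2l\,c_{k-1}c_l .
\]
This holds because $2kc_k=\hbar\,r(k)c_{k-1}$ for all $k\geq0$, and
$r(k)-r(l)=(k-l)(k+l-1)$.
\end{proof}

\begin{remark}\label{Rodd}
Multiply \eqref{Pf} by $x_1+x_2$ and put $x_1=y$, $x_2=-y$. Then
$(x_1+x_2)\Pi({\bf x})$ becomes $2y\,\Pi(x_3,\dots,x_n)$. By Lemma~\ref{LK}, the
right-hand side becomes $2y$ times the Pfaffian for $x_3,\dots,x_n$. So
$\tau_{BGW}([{\bf x}],N)$ does not change when a pair $(y,-y)$ is adjoined to
${\bf x}$. Such pairs preserve the odd times, and enough of them shift any finite set
of even times arbitrarily. Hence $\tau_{BGW}$ does not depend on the even times.
\end{remark}

\subsection{Schur Q-function expansion}
For a function $r$ on the positive integers and $\lambda\in\DP$, let
$r_\lambda=\prod_{j=1}^{\ell(\lambda)}r(1)\cdots r(\lambda_j)$. Orlov \cite{OBKP}
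showed that every series
\begin{equation}\label{HG}
\sum_{\lambda\in\DP}2^{-\ell(\lambda)}r_\lambda\,Q_\lambda({\bf t}/2)\,Q_\lambda({\bf s}/2)
\end{equation}
is a tau-function of the BKP hierarchy in the variables ${\bf t}$. These are the
hypergeometric tau-functions.

\begin{theorem}[\cite{AHyp,LY1}]\label{T}
For every $N\in{\mathbb C}$ and $r(k)=(k-\frac12)^2-N^2$,
\begin{equation}\label{main}
\tau_{BGW}({\bf t}/2,N)=\sum_{\lambda\in\DP}\left(\frac{\hbar}{4}\right)^{|\lambda|}
r_\lambda\,\frac{Q_\lambda({\bf t}/2)\,Q_\lambda(\delta_{k,1})}{2^{\ell(\lambda)}} .
\end{equation}
That is, $\tau_{BGW}({\bf t}/2,N)$ is the hypergeometric BKP tau-function \eqref{HG}
with the weight $\hbar r/4$ and $s_k=2\delta_{k,1}$.
\end{theorem}

\begin{proof}
Fix $\lambda\in\DP$, and let $n$ be the even number among $\ell(\lambda)$ and
$\ell(\lambda)+1$. Then $\lambda_i+\lambda_j>0$ for $i\neq j$. The term $(x-y)/(x+y)$
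in Lemma~\ref{LK} is homogeneous of degree zero, so it does not contribute to the
coefficient of $x^{\lambda_i}y^{\lambda_j}$ in $K(x,y)$. Each term of the Pfaffian
\eqref{Pf} is a product of factors that depend on disjoint pairs of variables, so its
coefficient can be taken factor by factor. Using \eqref{Schur}, and then \eqref{ck}
and \eqref{hook}, we get
\begin{align*}
[{\bf x}^\lambda]\;\Pi({\bf x})\,\tau_{BGW}([{\bf x}],N)
&=\Pf\left(\frac{\lambda_i-\lambda_j}{\lambda_i+\lambda_j}\,
c_{\lambda_i}c_{\lambda_j}\right)_{i,j=1}^n\\
&=\prod_{i=1}^nc_{\lambda_i}\prod_{1\le i<j\le n}\frac{\lambda_i-\lambda_j}{\lambda_i+\lambda_j}
=\left(\frac{\hbar}{4}\right)^{|\lambda|}r_\lambda\,Q_\lambda(\delta_{k,1}).
\end{align*}
Here the diagonal entries of the Pfaffian are zero, and a part $\lambda_n=0$
contributes only factors equal to $1$ to the products. Lemma~\ref{LQ} now gives
\eqref{main}, after the substitution ${\bf t}\mapsto{\bf t}/2$.
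\end{proof}

For $N=0$ we have $r_\lambda=4^{-|\lambda|}\prod_j\big((2\lambda_j-1)!!\big)^2$. By
\eqref{hook}, this is equal to
$4^{-|\lambda|}Q_\lambda(\delta_{k,1})^2/Q_{2\lambda}(\delta_{k,1})^2$. So
Theorem~\ref{T} contains the formula conjectured in \cite{ABKP} for the original BGW
model,
\[
\tau_{BGW}({\bf t},0)=\sum_{\lambda\in\DP}\left(\frac{\hbar}{16}\right)^{|\lambda|}
\frac{Q_\lambda(\delta_{k,1})^3}{2^{\ell(\lambda)}\,Q_{2\lambda}(\delta_{k,1})^2}\,
Q_\lambda({\bf t}).
\]

\end{document}
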